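\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\E}{\mathcal{E}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title[Radial stable solutions without energy assumptions]{Radial stable solutions for the fractional Laplacian without energy assumptions: a sharp dichotomy and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider radial stable solutions of $(-\Delta)^s u=f(u)$ in a punctured ball of $\mathbb{R}^n$, for $n\geq2$ and $s\in(0,1)$. Nothing is assumed about $f\in C^1$, the monotonicity of $u$, or its energy. We prove a dichotomy governed by two exponents $\mu_-<\mu_+$. Either $u$ has finite energy and obeys a universal bound by $|x|^{-\mu_-}$ (by a logarithm if $\mu_-=0$, by a constant if $\mu_-<0$), or $u$ grows in the mean at least like $|x|^{-\mu_+}$.

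In the first case, for decreasing $u$ and nondecreasing $f$, we obtain universal estimates of order $2s$, and of order $1+2s$ if $f$ is convex. Without convexity, a universal gradient bound holds exactly when $s>1/2$. We deduce that the extremal solution in the ball is bounded also in high dimensions, unless $f$ dominates the Joseph--Lundgren power. All the exponents are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$ and $s\in(0,1)$, and consider the Dirichlet problem
\begin{equation}\label{Eq:Problem}
\left\{\begin{array}{rcll}
\fl u&=&f(u)&\text{in } B_1,\\
u&=&0&\text{in } \R^n\setminus B_1,
\end{array}\right.
\end{equation}
where $f$ is of class $C^1$ and $\fl$ is the operator with symbol $|\xi|^{2s}$. Our aim is to describe the behavior at the origin of its radial stable solutions, without assuming that their energy is finite. By a \emph{weak solution} we mean a function $u\in L^1(B_1)$, extended by zero, such that $(1-|x|)^sf(u)\in L^1(B_1)$ and $u=G[f(u)]$, where $G$ is the Green operator of $\fl$ in $B_1$. It is \emph{stable} if
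\begin{equation}\label{Eq:Stability}
\int f'(u)\xi^2\d x\leq[\xi]_{H^s}^2:=\int_{\R^n}|(-\Delta)^{s/2}\xi|^2\d x
\end{equation}
for all $\xi\in C_c^\infty(B_1)$. For radial functions we write $u(r)$ and $u'(r)$, with $r=|x|$.

The main example arises when $f$ is replaced by $\lambda f$, with $\lambda>0$ and
\begin{equation}\label{Eq:Conditionsf}
f\in C^1([0,\infty)),\qquad f'\geq0,\qquad f(0)>0,\qquad f(t)/t\to\infty\ \text{ as } t\to\infty.
\end{equation}
Let $\lambda^*$ be the supremum of the parameters for which a bounded solution exists. Ros-Oton and Serra \cite{RS} showed that $0<\lambda^*<\infty$, that the minimal solutions $u_\lambda$, $\lambda<\lambda^*$, are bounded and stable, and that they increase to a weak solution $u^*$, the \emph{extremal solution}. The question of its boundedness goes back, for $s=1$, to Brezis and V\'azquez \cite{BV}.

Adapting the method of Capella, D\'avila, Dupaigne, and Sire \cite{CDDS}, Sanz-Perela \cite{SP} treated $u^*$ and, more generally, radially decreasing stable solutions $u\in H^s(\R^n)$ with $f\in C^2$ nondecreasing. He proved that they are bounded if $n<2(s+2+\sqrt{2(s+1)})$, and that otherwise
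\begin{equation}\label{Eq:OldBound}
u(x)\leq C|x|^{-\mu}\quad\text{for every }\mu>n/2-s-1-\sqrt{n-1},
\end{equation}
with $C$ depending on $f$. For $f(u)=e^u$, Ros-Oton \cite{RO} proved that $u^*$ is bounded under the weaker condition
\begin{equation}\label{Eq:GammaCondition}
\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}2)}>\frac{\Gamma^2(\frac{n+2s}4)}{\Gamma^2(\frac{n-2s}4)},
\end{equation}
which holds for all $s$ if $n\leq7$. Recently, Xiao \cite{Xiao} obtained a universal H\"older estimate under \eqref{Eq:GammaCondition}, with no symmetry assumption, for $f$ nonnegative and convex. Peng and Zou \cite{PZ} found the optimal dimensions for convex nonlinearities that vary regularly at infinity. All these results concern solutions that have finite energy or are limits of bounded solutions.

To state our results, we set throughout the paper
$$
a=\frac{n-2s}2,\qquad b=\frac{n+2s}2,\qquad \mu_\pm=\frac n2-s-1\pm\beta,
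$$
where $\beta$ is the unique number in $(1,a+1)$ such that
\begin{equation}\label{Eq:Beta}
\frac{\Gamma(\frac{b+1+\beta}2)\,\Gamma(\frac{b+1-\beta}2)}{\Gamma(\frac{a+1+\beta}2)\,\Gamma(\frac{a+1-\beta}2)}=\frac{\Gamma^2(\frac b2)}{\Gamma^2(\frac a2)}.
\end{equation}
Thus $\mu_-<a<\mu_+<n-2s$. By Lemma~\ref{Lemma:Beta}, $\beta>\sqrt{n-1}$, and $\mu_-<0$ if and only if \eqref{Eq:GammaCondition} holds. For $0<\mu<n-2s$, the function $|x|^{-\mu}$ solves a Lane--Emden equation with power $1+2s/\mu$, and it is stable exactly when $\mu\notin(\mu_-,\mu_+)$. In particular, $1+2s/\mu_-$ is the Joseph--Lundgren exponent when $\mu_->0$. We also define
$$
\omega(r)=\begin{cases}1&\text{if }\mu_-<0,\\ \log(2/r)&\text{if }\mu_-=0,\\ r^{-\mu_-}&\text{if }\mu_->0.\end{cases}
$$

Our first theorem shows that the gap $(\mu_-,\mu_+)$ is not a special feature of powers.

\begin{theorem}\label{Th:Dirichlet}
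Let $n\geq2$, $s\in(0,1)$, and let $f\in C^1([0,\infty))$ be nonnegative and nondecreasing. Let $u$ be a radially nonincreasing stable weak solution of \eqref{Eq:Problem}. Then exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $u\in H^s(\R^n)$ and
$$
u(x)\leq C\norm{u}_{L^1(B_1)}\,\omega(|x|)\quad\text{in }B_1.
$$
If $s>1/2$, or if $f$ is convex, then also
$$
|\nabla u(x)|\leq C\norm{u}_{L^1(B_1)}|x|^{-\mu_--1}\quad\text{in }B_{1/2}\setminus\{0\}.
$$
If $u$ is unbounded, then $\mu_-\geq0$ and, for all large $t$,
\begin{equation}\label{Eq:GrowthBelow}
f(t)\geq e^{ct}\ \text{ if }\mu_-=0,\qquad f(t)\geq c\,t^{1+2s/\mu_-}\ \text{ if }\mu_->0.
\end{equation}
\item $u\notin H^s(\R^n)$, $u(x)\geq c|x|^{-\mu_+}$ near the origin, and $f(t)\leq c^{-1}t^{1+2s/\mu_+}$ for all large $t$.
\end{enumerate}
Here $C$ depends only on $n$ and $s$, while $c>0$ may depend on $u$. If $f$ satisfies \eqref{Eq:Conditionsf}, the extremal solution $u^*$ satisfies (i).
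\end{theorem}

Hence, the hypothesis $u\in H^s(\R^n)$ can be weakened to $\liminf_{r\to0}r^{\mu_+}u(r)=0$. It can be dropped altogether if $t^{-1-2s/\mu_+}f(t)$ is unbounded as $t\to\infty$, and in particular if $f$ has critical or supercritical growth along some sequence. Moreover, in the dimensions where $\mu_->0$,
$$
u^*\in L^\infty(B_1)\quad\text{as soon as}\quad\liminf_{t\to\infty}\frac{f(t)}{t^{1+2s/\mu_-}}=0,
$$
with no convexity or regular variation required of $f$.

The dichotomy itself needs no sign or monotonicity condition, and no exterior condition. Let
$$
N(r)=\int_{\R^n}\frac{|u(rx)|}{1+|x|^{n+2s}}\d x.
$$
Given an annulus $A=\{r_1<|x|<r_2\}$ with $r_1\geq0$, we call $u:\R^n\to\R$ a \emph{radial stable solution in $A$} if:
\begin{itemize}
\item $u$ is radial, $u$ is continuous in $A$, and $N(1)<\infty$;
\item $\fl u=f(u)$ in $A$ in the sense of distributions, for some $f$ of class $C^1$ in an open interval containing $u(A)$;
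\item \eqref{Eq:Stability} holds for all radial $\xi\in C_c^\infty(A)$.
\end{itemize}

\begin{theorem}\label{Th:Dichotomy}
Let $n\geq2$, $s\in(0,1)$, and let $u$ be a radial stable solution in $B_1\setminus\{0\}$. Then exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $u\in H^s(B_{1/2})$ and, for $0<r\leq1/2$ and with $C=C(n,s)$,
\begin{equation}\label{Eq:UpperBound}
\int_{r/2}^r|u'(\rho)|\d\rho\leq CN(1)\,r^{-\mu_-},\qquad|u(r)|\leq CN(1)\,\omega(r).
\end{equation}
\item $u\notin H^s(B_{1/2})$ and $\liminf_{r\to0}r^{\mu_+}N(r)>0$.
\end{enumerate}
\end{theorem}

This contains Theorem~1.2 of \cite{SP}. The exponent $\mu_-$ is strictly smaller than the threshold in \eqref{Eq:OldBound}, and the constant no longer depends on $f$.

The gradient bound in Theorem~\ref{Th:Dirichlet} is a case of the next result. We denote by $C_*^\sigma$ the H\"older--Zygmund spaces, which are the usual H\"older spaces when $\sigma>0$ is not an integer.

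\begin{theorem}\label{Th:Derivatives}
Let $u$ be as in case (i) of Theorem~\ref{Th:Dichotomy}. Assume that $u'\leq0$ in $(0,1)$ and that $f$ is nondecreasing. Then, for $0<r\leq1/2$ and with $C=C(n,s)$,
\begin{align}
\norm{u(r\,\cdot)-u(r)}_{C_*^{2s}(B_1\setminus\overline{B_{1/2}})}&\leq CN(1)\,r^{-\mu_-},\label{Eq:Zygmund}\\
f(u(r/2))-f(u(r))&\leq CN(1)\,r^{-\mu_--2s}.\label{Eq:OscSource}
\end{align}
If $f$ is also convex, then \eqref{Eq:Zygmund} holds with $C_*^{1+2s}$ in place of $C_*^{2s}$.
\end{theorem}

None of these exponents can be improved, even with zero exterior data.

\begin{theorem}\label{Th:Optimality}
Let $n\geq2$ and $s\in(0,1)$. Problem \eqref{Eq:Problem} admits the following radially decreasing stable weak solutions, each with a positive nondecreasing nonlinearity.
\begin{enumerate}[label=(\roman*)]
\item A solution $u_-$, with $f_-\in C^1([0,\sup u_-))$ convex, such that $u_-\asymp\omega(|x|)$ near the origin and $\limsup_{r\to0}r^{\mu_-}(u_-(r/2)-u_-(r))>0$. If $\mu_-\geq0$, then $f_-$ satisfies \eqref{Eq:Conditionsf}, $u_-$ is its extremal solution, and the reverse of \eqref{Eq:GrowthBelow} holds with another constant.
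\item A solution $u_+$, with $f_+$ convex and satisfying \eqref{Eq:Conditionsf}, such that $u_+\asymp|x|^{-\mu_+}$ near the origin and $f_+(t)\asymp t^{1+2s/\mu_+}$ for large $t$.
\item A uniformly bounded sequence of solutions, with smooth nonlinearities, that is unbounded in $C_*^\sigma(B_{1/2}\setminus\overline{B_{1/4}})$ for every $\sigma>2s$. If $s\leq1/2$, the gradients are not uniformly bounded in this annulus.
\item A uniformly bounded sequence of solutions, with smooth convex nonlinearities, that is unbounded in $C_*^\sigma(B_{1/2}\setminus\overline{B_{1/4}})$ for every $\sigma>1+2s$.
\end{enumerate}
\end{theorem}

Both alternatives of Theorem~\ref{Th:Dichotomy} come from a single estimate of three-annuli type.

\begin{proposition}\label{Prop:ThreeAnnuli}
Let $u$ be a radial stable solution in $\{r_1<|x|<r_2\}$, with $r_1>0$. Then, for $4r_1\leq r\leq r_2/2$ and with $C=C(n,s)$,
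$$
\int_{r/2}^r|u'(\rho)|\d\rho\leq C\Big(\frac{r_1}r\Big)^{\mu_+}N(r_1)+C\Big(\frac{r_2}r\Big)^{\mu_-}N(r_2).
$$
\end{proposition}

We do not use the extension problem. In the variable $t=\log r$, the function $\phi=r^au'$ solves a linear equation $L_1\phi=V\phi$ on an interval, and stability reads $V\leq L_0$. Here $L_0$ and $L_1$ are explicit convolution operators. Proposition~\ref{Prop:ThreeAnnuli} says that $\phi$ decays at the rate $\beta$ away from the ends of the interval, and we prove it with exponential weights in the manner of Agmon \cite{Agmon}. Two ingredients are needed.

The first is an inequality between the symbols of $L_0$ and $L_1$ at all frequencies. A comparison of this kind, for the weight of the logarithmic solution and under \eqref{Eq:GammaCondition}, is proved by other means in \cite[Section~8]{Xiao}. We obtain it at the critical weight, for all $n$ and $s$, from a Wiener--Hopf factorization. The computation is modeled on Vigon's theorem on such factorizations \cite{Vigon}, which was applied to quotients of four Gamma functions in \cite{KPV}.

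The second is a local bound for $\int|\phi|$ when $\phi$ changes sign and $f$ is arbitrary. It uses the interaction between the positive and negative parts of $\phi$, an idea from the $BV$ estimates of Cinti, Serra, and Valdinoci \cite{CSV} that also appears in \cite{Xiao}. We combine it with a cut-off built from the maximal function of $\phi$.

\begin{remark}
For $s=1$ one has $\beta=\sqrt{n-1}$. In that case, upper bounds for finite energy solutions and their derivatives are due to Cabr\'e and Capella \cite{CC}, and in sharp form to Villegas \cite{V1}. The lower bound for solutions of infinite energy is also due to Villegas \cite{V2}. These papers are the model for our statements. For $s=1$ and $n\leq 9$, a universal interior bound holds for all $f\geq0$ without symmetry \cite{CFRS}. Our proofs use radial symmetry throughout, and they do not address nonradial solutions with nonconvex $f$.
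\end{remark}

Section~\ref{Sec:Line} rewrites the problem on the line, and Section~\ref{Sec:Symbols} compares the two symbols. Section~\ref{Sec:Annulus} contains the local estimates. We prove Proposition~\ref{Prop:ThreeAnnuli} in Section~\ref{Sec:Weighted}, Theorems~\ref{Th:Dirichlet}--\ref{Th:Derivatives} in Section~\ref{Sec:Main}, and Theorem~\ref{Th:Optimality} in Section~\ref{Sec:Examples}. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$ and $s$.

\section{The fractional Laplacian in logarithmic variables}\label{Sec:Line}

Let $t=\log r$, $Y_0=1$, and $Y_1=x_i/r$. We recall the following formulas (see \cite{Ao}, and \cite{FLS} for $\ell=0$). For $\ell=0,1$ and $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{Eq:Conjugation}
\fl\big(r^{-a}\psi(t)Y_\ell\big)=r^{-b}(L_\ell\psi)(t)\,Y_\ell,
\end{equation}
where $L_\ell$ is the Fourier multiplier with symbol
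$$
\Lambda_\ell(\tau)=4^s\,\frac{\Gamma(\frac{b+\ell+i\tau}2)\,\Gamma(\frac{b+\ell-i\tau}2)}{\Gamma(\frac{a+\ell+i\tau}2)\,\Gamma(\frac{a+\ell-i\tau}2)}.
$$
For real $\tau$ we have $\Lambda_\ell(\tau)\asymp(1+\tau^2)^s$, and $H:=\Lambda_0(0)$ is the best constant in Hardy's inequality $H\int|x|^{-2s}\xi^2\d x\leq[\xi]^2_{H^s}$. Moreover,
\begin{gather*}
L_\ell\psi(t)=\Lambda_\ell(0)\psi(t)+\mathrm{P.V.}\int_\R(\psi(t)-\psi(y))k_\ell(t-y)\d y,\\
k_\ell(t)=C\int_0^\pi\frac{\cos^\ell\theta\,\sin^{n-2}\theta}{(\cosh t-\cos\theta)^b}\d\theta.
\end{gather*}
We denote by $\E_\ell$ the bilinear form of $L_\ell$ on $H^s(\R)$, and we write $k=k_1$. Note that $0<k_0(t)\leq C|t|^{-1-2s}$. An integration by parts gives $k(t)=C\int_0^\pi(\cosh t-\cos\theta)^{-b-1}\sin^n\theta\d\theta$. Hence $k$ is positive,
\begin{equation}\label{Eq:Kernel}
k(t)\asymp(1+|t|^{-1-2s})e^{-(b+1)|t|},\qquad|k'(t)|\leq C(1+|t|^{-1})k(t),
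\end{equation}
and, by analytic continuation,
\begin{equation}\label{Eq:LevyKhintchine}
\Lambda_1(\tau)=\Lambda_1(0)+\int_\R(1-\cos\tau t)k(t)\d t\qquad\text{for }|\operatorname{Im}\tau|<b+1.
\end{equation}

\begin{lemma}\label{Lemma:Beta}
Equation \eqref{Eq:Beta}, that is, $\Lambda_1(i\beta)=H$, has exactly one solution $\beta\in(1,a+1)$. We have $\beta>\sqrt{n-1}$ and $\Lambda_1(0)>H$, and $\mu_-<0$ is equivalent to \eqref{Eq:GammaCondition}.
\end{lemma}

\begin{proof}
By \eqref{Eq:LevyKhintchine}, $\Lambda_1(i\sigma)$ is even and strictly decreasing for $0\leq\sigma<b+1$. It equals $bH/a>H$ at $\sigma=1$ and vanishes at $\sigma=a+1$. This gives $\beta$, and also $\Lambda_1(0)>H$. Next, $\mu_-<0$ means $|a-1|<\beta$, that is, $\Lambda_1(i(a-1))>H$, and this is \eqref{Eq:GammaCondition}.

It remains to see that $\beta>\sigma:=\sqrt{n-1}$ when $n\geq3$. The integral formula for $\log\Gamma$ gives
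$$
\log\frac{\Lambda_1(i\sigma)}H=2\int_0^\infty\frac{\sinh st}{\sinh t}\,e^{-nt/2}(e^t-\cosh\sigma t)\frac{\d t}t.
$$
Without the factor $\sinh st/\sinh t$, the integral vanishes by Frullani's formula. That factor is decreasing, and $e^t-\cosh\sigma t$ changes sign once, from positive to negative. So the integral is positive, and $\sigma<\beta$.
\end{proof}

Let $u$ be a radial stable solution in $A=\{\log|x|\in I\}$, where $I$ is an open interval. We set
$$
U(t)=u(r),\qquad\phi(t)=r^au'(r)=e^{(a-1)t}U'(t),\qquad V(t)=r^{2s}f'(u(r)),
$$
and $T(t)=r^{a-1}N(r)$. The functions $\phi$ and $V$ are defined only in $I$. By interior regularity, $u\in C^{1+2s-\varepsilon}_{\rm loc}(A)$ for all small $\varepsilon>0$ (see, e.g., \cite[Section~2.2]{Xiao}). Thus $V$ is continuous, and $\phi$ is continuous and locally in $H^s$. We have $T(t)\asymp T(y)$ when $|t-y|$ is bounded and, since $a+b=n$,
\begin{equation}\label{Eq:Tail}
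\int_\R e^{(a-1)y}|U(y)|e^{-(b+1)|t-y|}\d y\leq CT(t).
\end{equation}
A dilation of $u$ is again a radial stable solution. It translates $\phi$ and $T$, and multiplies them by the same constant.

\begin{lemma}\label{Lemma:Equation}
For every $\psi\in H^s(\R)$ with compact support in $I$,
\begin{equation}\label{Eq:StabilityLine}
\int V\psi^2\d t\leq\E_0(\psi,\psi).
\end{equation}
If $\chi\in C_c^\infty(I)$ equals $1$ near the support of $\psi$, then
\begin{equation}\label{Eq:Linearized}
\E_1(\chi\phi,\psi)=\int(V\phi+F_\chi)\psi\d t,
\end{equation}
where
$$
F_\chi(t)=-\int_\R U(y)\,\partial_y\big[e^{(a-1)y}(1-\chi(y))k(t-y)\big]\d y.
$$
\end{lemma}

\begin{proof}
By density we may take $\psi$ smooth. Then \eqref{Eq:StabilityLine} is \eqref{Eq:Stability} with $\xi=r^{-a}\psi$. Next, for any radial $u$ with $N(1)<\infty$, apply the distribution $g=\fl u$ to $\Div(r^{-a}\psi\,x/r)$. By \eqref{Eq:Conjugation} with $\ell=1$,
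\begin{equation}\label{Eq:Differentiated}
\int r^bg'(r)\,\psi\d t=-\int_\R U\,\partial_t\big(e^{(a-1)t}L_1\psi\big)\d t.
\end{equation}
In our case $r^bg'=V\phi$. On the right, write $L_1\psi=\chi L_1\psi-(1-\chi)\,k*\psi$. The first part gives $\E_1(\chi\phi,\psi)$ after an integration by parts, and the second gives $-\int F_\chi\psi\d t$.
\end{proof}

\section{Preliminary results: an inequality between the two symbols}\label{Sec:Symbols}

This section is where the exact value of $\beta$ enters.

\begin{proposition}\label{Prop:Symbols}
For every $\tau\in\R$,
$$
\re\Lambda_1(\tau+i\beta)-\Lambda_0(\tau)\geq c\,\tau^2(1+\tau^2)^{s-2}.
$$
\end{proposition}

Let $\gamma=(\beta-1)/2\in(0,a/2)$. For $\sigma\in(0,1)$ we consider
$$
\Phi_\sigma(w)=\frac{\Gamma(w+\sigma)\,\Gamma(w+\gamma+1)}{\Gamma(w)\,\Gamma(w+\gamma+\sigma)},
$$
which vanishes at $w=0$ and is positive for $w>0$.

\begin{lemma}\label{Lemma:Bernstein}
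There is a positive integrable function $\pi_\sigma\in C^1([0,\infty))$ such that
$$
\Phi_\sigma(w)=w+\gamma(1-\sigma)-\int_0^\infty e^{-wt}\pi_\sigma(t)\d t\qquad\text{for }\re w\geq0.
$$
Moreover, $\pi_\sigma'/\pi_\sigma$ is bounded, and $\pi_\sigma'/\pi_\sigma\leq(1-\gamma)_+-\sigma$.
\end{lemma}

\begin{proof}
By Gauss' summation formula, $\Phi_\sigma(w)=(w+\gamma)\,{}_2F_1(-\sigma,\gamma;w+\gamma;1)$. Separating the first two terms of the series, we get
$$
\Phi_\sigma(w)=w+\gamma(1-\sigma)-\kappa\sum_{j\geq0}\frac{(2-\sigma)_j(\gamma+2)_j}{(3)_j\,(w+\gamma+1)_{j+1}},\qquad\kappa=\frac{\sigma(1-\sigma)\gamma(\gamma+1)}2.
$$
Since $j!/(w+\gamma+1)_{j+1}=\int_0^\infty e^{-(w+\gamma+1)t}(1-e^{-t})^j\d t$, the formula holds with
\begin{align*}
\pi_\sigma(t)&=\kappa\,e^{-(\gamma+1)t}\,{}_2F_1(2-\sigma,\gamma+2;3;1-e^{-t})\\
&=\kappa\,e^{-\sigma t}\,{}_2F_1(1+\sigma,1-\gamma;3;1-e^{-t})\\
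&=\kappa'e^{-\sigma t}\int_0^1v^\sigma(1-v)^{1-\sigma}(1-v+ve^{-t})^{\gamma-1}\d v,\qquad\kappa'>0.
\end{align*}
Here we used Euler's transformation and Euler's integral. The case $w=0$ shows that $\pi_\sigma$ is integrable. Finally, the logarithmic derivative in $t$ of $(1-v+ve^{-t})^{\gamma-1}$ lies between $0$ and $1-\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Symbols}]
Let $w_1=a/2-\gamma>0$, $w_2=b/2$, and $z=i\tau/2$. From $\Gamma(w+1)=w\Gamma(w)$ we obtain the factorization
$$
P(\tau):=\frac{a^2+\tau^2}4\,\frac{\Lambda_1(\tau+i\beta)}{\Lambda_0(\tau)}=\Phi_s(w_1+z)\,\Phi_{1-s}(w_2-z).
$$
Set $p_1=e^{-w_1t}\pi_s$, $p_2=e^{-w_2t}\pi_{1-s}$, $\kappa_1=w_1+\gamma(1-s)$, and $\kappa_2=w_2+\gamma s$. With the notation $\tilde p(z)=\int_0^\infty e^{-zt}p(t)\d t$, Lemma~\ref{Lemma:Bernstein} gives
$$
P(\tau)=\big(\kappa_1+z-\tilde p_1(z)\big)\big(\kappa_2-z-\tilde p_2(-z)\big).
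$$
We expand the product and use $z\tilde p(z)=p(0)+\widetilde{p'}(z)$. For some real constant $\kappa_0$,
\begin{equation}\label{Eq:Expansion}
P(\tau)=\kappa_0+(\kappa_2-\kappa_1)z-z^2-\tilde\Pi_1(z)-\tilde\Pi_2(-z),
\end{equation}
where the integrable functions $\Pi_1$ and $\Pi_2$ are
\begin{align*}
\Pi_1(t)&=\kappa_2p_1(t)-p_1'(t)-\int_0^\infty p_1(t+y)p_2(y)\d y,\\
\Pi_2(t)&=\kappa_1p_2(t)-p_2'(t)-\int_0^\infty p_2(t+y)p_1(y)\d y.
\end{align*}

Both are nonnegative. Indeed, by Lemma~\ref{Lemma:Bernstein} and since $n\geq2$,
$$
p_1'/p_1\leq(1-s-a/2)_+\leq w_2,\qquad p_2'/p_2\leq s-w_2<0.
$$
Thus $p_1(t+y)\leq e^{w_2y}p_1(t)$ and $p_2(t+y)\leq p_2(t)$, and so
\begin{align*}
\Pi_1&\geq\Big(\kappa_2-w_2-\int_0^\infty\pi_{1-s}\Big)p_1=\Phi_{1-s}(0)\,p_1=0,\\
\Pi_2&\geq\Big(\kappa_1-\int_0^\infty p_1\Big)p_2=\Phi_s(w_1)\,p_2>0.
\end{align*}
By the choice of $\beta$, $P(0)=a^2/4$. Taking real parts in \eqref{Eq:Expansion}, we find
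$$
\re P(\tau)-\frac{a^2+\tau^2}4=\int_0^\infty\Big(1-\cos\frac{\tau t}2\Big)(\Pi_1+\Pi_2)\d t\geq\frac{c\,\tau^2}{1+\tau^2}.
$$
The last bound holds because the integral is continuous, positive for $\tau\neq0$, at least $c\tau^2$ for small $\tau$, and has a positive limit at infinity. It remains to multiply by $4\Lambda_0(\tau)/(a^2+\tau^2)$.
\end{proof}

\section{Estimates in a fixed annulus}\label{Sec:Annulus}

In this section $u$ is a radial stable solution in $\{\log|x|\in I\}$. With the unitary Fourier transform, let
$$
[\psi]_*^2=\int_\R\tau^2(1+\tau^2)^{s-2}|\hat\psi(\tau)|^2\d\tau.
$$
We first derive a form of the stability condition in which $f$ does not appear. Double integrals are taken with respect to $\d t\d y$, and $k$ stands there for $k(t-y)$.

\begin{lemma}\label{Lemma:Basic}
Let $\chi\in C_c^\infty(I)$, and let $\eta\geq0$ be a Lipschitz function such that $\chi=1$ near its support. Set $\varphi=\chi\phi$, $\psi=\eta|\varphi|$, and
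$$
B_\eta(t,y)=\big(\cosh\beta(t-y)-1\big)\eta(t)\eta(y)-\tfrac12\big(\eta(t)-\eta(y)\big)^2.
$$
Then
\begin{multline*}
c[\psi]_*^2+\iint k\,|\varphi(t)\varphi(y)|B_\eta(t,y)+\iint k\,\big(\varphi(t)\varphi(y)\big)_-\big(\eta(t)^2+\eta(y)^2\big)\\
\leq\int F_\chi\,\varphi\,\eta^2\d t.
\end{multline*}
\end{lemma}

\begin{proof}
Write $p=\varphi(t)\varphi(y)$. We have the identity
\begin{multline*}
\big(\varphi(t)-\varphi(y)\big)\big((\eta^2\varphi)(t)-(\eta^2\varphi)(y)\big)\\
=\big(\psi(t)-\psi(y)\big)^2-|p|\big(\eta(t)-\eta(y)\big)^2+2p_-\big(\eta(t)^2+\eta(y)^2\big).
\end{multline*}
Testing \eqref{Eq:Linearized} with $\eta^2\varphi$ and \eqref{Eq:StabilityLine} with $\psi$, we obtain
\begin{multline*}
(\E_1-\E_0)(\psi,\psi)-\frac12\iint k\,|p|\big(\eta(t)-\eta(y)\big)^2+\iint k\,p_-\big(\eta(t)^2+\eta(y)^2\big)\\
\leq\int F_\chi\,\varphi\,\eta^2\d t.
\end{multline*}
By \eqref{Eq:LevyKhintchine}, $\Lambda_1(\tau)-\re\Lambda_1(\tau+i\beta)=\int k(t)(\cosh\beta t-1)\cos\tau t\d t$. Hence Proposition~\ref{Prop:Symbols} and Plancherel's theorem give
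$$
(\E_1-\E_0)(\psi,\psi)\geq c[\psi]_*^2+\iint k\,\big(\cosh\beta(t-y)-1\big)\psi(t)\psi(y),
$$
and the lemma follows.
\end{proof}

When $s>1/2$, the error produced by a smooth cut-off is not controlled by $\norm{\varphi}_{L^1}^2$. We therefore let the cut-off vary only where $\varphi$ is not concentrated.

\begin{lemma}\label{Lemma:Cutoff}
Let $\varphi\in L^1(\R)$, and let $J$ be an interval of length $h\leq1$. There is a nondecreasing Lipschitz function $\zeta$, equal to $0$ to the left of $J$ and to $1$ to its right, such that
$$
\iint k\,|\varphi(t)\varphi(y)|\big(\zeta(t)-\zeta(y)\big)^2\leq Ch^{-3}\norm{\varphi}_{L^1}^2.
$$
\end{lemma}

\begin{proof}
We may assume $\norm{\varphi}_{L^1}=1$. Let $E$ be the subset of $J$ where the uncentered maximal function of $\varphi$ is at most $4/h$. By the weak $(1,1)$ inequality, $|E|\geq h/2$. Define $\zeta(t)=|E\cap(-\infty,t)|/|E|$, so that $|\zeta'|\leq2/h$.

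Fix $t$ and $\rho=2^{-j}\leq1$. Either $\zeta$ is constant in $(t-\rho,t+\rho)$, or this interval meets $E$, in which case $\int_{t-\rho}^{t+\rho}|\varphi|\leq8\rho/h$. In both cases,
$$
\int_{\rho/2\leq|t-y|<\rho}k(t-y)|\varphi(y)|\big(\zeta(t)-\zeta(y)\big)^2\d y\leq Ch^{-3}\rho^{2-2s}.
$$
This is summable in $j\geq 0$, and the region $|t-y|\geq1$ contributes at most $C$. We conclude by integrating against $|\varphi(t)|$.
\end{proof}

\begin{lemma}\label{Lemma:Local}
Let $J=[t_0-\ell,t_0+\ell]$ with $\ell\leq20$, and assume that the closed $\frac1{20}$-neighborhood of $J$ lies in $I$. Then
$$
\Big(\int_J|\phi|\Big)^2+\iint_{J\times J}|t-y|^{1-2s}|\phi(t)\phi(y)|\leq CT(t_0)^2
$$
and
$$
\iint_{J\times J}\frac{|U(t)-U(y)|^2}{|t-y|^{1+2s}}\leq CN(e^{t_0})^2.
$$
\end{lemma}

\begin{proof}
After a dilation, $t_0=0$. Write $T=T(0)=N(1)$ and $m(\rho)=\int_{-\rho}^\rho|\phi|$. Let $\ell\leq\rho<\rho'\leq\ell+\frac1{20}$ and $h=(\rho'-\rho)/4$. Take $0\leq\chi\leq1$ supported in $[-\rho',\rho']$, with $\chi=1$ for $|t|\leq\rho+3h$ and $|\chi'|\leq C/h$, and let $\varphi=\chi\phi$. Let $\eta$ be the difference of two functions given by Lemma~\ref{Lemma:Cutoff}, chosen so that $\eta=1$ in $S=[-\rho-h,\rho+h]$ and $\eta=0$ for $|t|\geq\rho+2h$.

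By \eqref{Eq:Kernel} and \eqref{Eq:Tail}, $|F_\chi|\leq Ch^{-4}T$ on the support of $\eta$. Thus, with $\psi=\eta|\varphi|$, Lemmas~\ref{Lemma:Basic} and~\ref{Lemma:Cutoff} give
\begin{equation}\label{Eq:Q}
\begin{split}
Q&:=[\psi]_*^2+\iint_{S\times S}\Big(|t-y|^{1-2s}|\phi(t)\phi(y)|+k\,\phi_+(t)\phi_-(y)\Big)\\
&\leq Ch^{-4}\big(m(\rho')+T\big)^2.
\end{split}
\end{equation}

Let $0<\delta\leq h/2$, and consider the functions $\theta_j(t)=(1-|t/\delta-j|)_+$ with $|j|\delta<\rho+\delta$. There are at most $C/\delta$ of them, they are supported in $S$, and their sum is $1$ in $[-\rho,\rho]$. Set $m_j^\pm=\int\theta_j\phi_\pm$. Integrating by parts, we get $\sum_j|m_j^+-m_j^-|\leq CT/\delta$. Since $\sum_j\theta_j(t)\theta_j(y)\leq C\delta^{1+2s}k(t-y)$, we also have $\sum_jm_j^+m_j^-\leq C\delta^{1+2s}Q$. By the Cauchy--Schwarz inequality,
$$
m(\rho)\leq\sum_j\Big(|m_j^+-m_j^-|+2\sqrt{m_j^+m_j^-}\Big)\leq\frac{CT}\delta+C\delta^sh^{-2}\big(m(\rho')+T\big).
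$$
The choice $\delta=ch^{2/s}$, with $c$ small, yields
$$
m(\rho)\leq\tfrac12m(\rho')+C(\rho'-\rho)^{-2/s}T.
$$
Since $m$ is bounded, the usual iteration lemma \cite[Lemma~6.1]{Giusti} gives $m(\ell+\frac1{40})\leq CT$. Now \eqref{Eq:Q}, with $\rho=\ell$ and $\rho'=\ell+\frac1{40}$, shows that $Q\leq CT^2$. This proves the first estimate.

For the same $\psi$ we have $|\hat\psi|\leq CT$, and hence $\int(1+\tau^2)^{s-1}|\hat\psi|^2\d\tau\leq CT^2$. If $t$ and $t+y$ belong to $J$ and $y>0$, then $|U(t+y)-U(t)|\leq C\int_t^{t+y}\psi$. By Plancherel's theorem, the last double integral in the statement is at most
\[
C\int_\R|\hat\psi(\tau)|^2\int_0^{40}\frac{\min\{y^2,\tau^{-2}\}}{y^{1+2s}}\d y\d\tau\leq C\int_\R(1+\tau^2)^{s-1}|\hat\psi|^2\d\tau\leq CT^2.\qedhere
\]
\end{proof}

\section{Exponential weights. Proof of Proposition~\ref{Prop:ThreeAnnuli}}\label{Sec:Weighted}

We apply Lemma~\ref{Lemma:Basic} with a weight that is constant near the scale of interest and decays at the critical rate on both sides of it.

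\begin{proof}[Proof of Proposition~\ref{Prop:ThreeAnnuli}]
If $\log r$ is within distance $20$ of $\log r_1$ or $\log r_2$, the result follows from Lemma~\ref{Lemma:Local}. Assume that this is not the case and that $u\not\equiv0$. Let $t_1=\log r_1+4$, $t_2=\log r_2-4$, and $M=[t_1,t_2]$. Take a cut-off $0\leq\chi\leq1$ supported in $[t_1-3,t_2+3]$, equal to $1$ in $[t_1-2,t_2+2]$, and with $|\chi'|\leq2$. Set $\varphi=\chi\phi$ and
$$
m(t)=\int_t^{t+1}|\varphi|,\qquad\Theta(t)=T(t_1)e^{-\beta(t-t_1)}+T(t_2)e^{-\beta(t_2-t)},\qquad K=\sup_\R\frac m\Theta.
$$
The number $K$ is finite, and it suffices to prove that $K\leq C$. Indeed, $\int_{r/2}^r|u'|\leq Cr^{1-a}m(\log r-1)$ and $\mu_\pm=a-1\pm\beta$.

By Lemma~\ref{Lemma:Local}, $m\leq C\Theta$ outside $[t_1+10,t_2-10]$. Fix $t_0$ in this interval, and let
$$
\eta(t)=\big(1-\dist(t,M)\big)_+\,e^{-\beta\dist(t,[t_0-1,t_0+4])},\qquad\psi=\eta|\varphi|.
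$$
Since $\log\eta$ is $\beta$-Lipschitz in $M$, for $t,y\in M$ we have
$$
B_\eta(t,y)=\eta(t)\eta(y)\Big(\cosh\beta(t-y)-\cosh\log\frac{\eta(t)}{\eta(y)}\Big)\geq0.
$$
For the other pairs we use $B_\eta\geq-\frac12(\eta(t)-\eta(y))^2$. Lemma~\ref{Lemma:Basic} then gives $D\leq CE$, where
\begin{align*}
D&=[\psi]_*^2+\iint_{M\times M}k\,|\varphi(t)\varphi(y)|B_\eta(t,y),\\
E&=\iint_{\{y\notin M\}}k\,|\varphi(t)\varphi(y)|\big(\eta(t)-\eta(y)\big)^2+\int|F_\chi\varphi|\,\eta^2\d t.
\end{align*}

\textbf{Step 1.} We show that $m(t_0)^2\leq CD$. Let $|t-t_0|\leq1$, so that $\eta=1$ in $[t,t+3]$. On $[t,t+1]\times[t+2,t+3]$ we have $kB_\eta\geq c$, and hence $m(t)m(t+2)\leq CD$. On the other hand, by Plancherel's theorem,
$$
\int_\R\Big(\int_t^{t+1}\psi-\int_{t+2}^{t+3}\psi\Big)^2\d t=\int_\R\frac{16\sin^2(\tau/2)\sin^2\tau}{\tau^2}|\hat\psi|^2\d\tau\leq C[\psi]_*^2.
$$
Since $m(t)^2\leq(m(t)-m(t+2))^2+2m(t)m(t+2)$, it follows that $\int_{t_0-1}^{t_0+1}m^2\leq CD$. Finally, $m(t_0)\leq\int_{t_0-1}^{t_0+1}m$ by Fubini's theorem.

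\textbf{Step 2.} We show that $E\leq C(1+K)\Theta(t_0)^2$. By \eqref{Eq:Kernel} and \eqref{Eq:Tail}, on the support of $\eta$ we have
$$
|F_\chi(t)|\leq CT(t_1)e^{-(b+1)|t-t_1|}+CT(t_2)e^{-(b+1)|t-t_2|}.
$$
We estimate the contributions to $E$ of the second of these terms and of the region $t_2<y\leq t_2+3$. The left end is treated in the same way. Let $\varepsilon=e^{-\beta(t_2-t_0)}$, and note that $\varepsilon T(t_2)\leq\Theta(t_0)$.

In $[t_2-1,\infty)$ the function $\eta$ is $C\varepsilon$-Lipschitz. By Lemma~\ref{Lemma:Local}, the pairs with $t\geq t_2-1$ contribute at most $C\varepsilon^2T(t_2)^2\leq C\Theta(t_0)^2$.

For the pairs with $t<t_2-1$ we use that $k(t-y)\leq Ce^{-(b+1)|t-t_2|}$, $\eta(y)\leq C\varepsilon$, and $\int_{t_2}^{t_2+3}|\varphi|\leq CT(t_2)$. Together with the term coming from $F_\chi$, they contribute at most
\begin{equation}\label{Eq:FarPairs}
CT(t_2)\int_\R e^{-(b+1)|t-t_2|}\big(e^{-2\beta|t-t_0|}+\varepsilon^2\big)|\varphi(t)|\d t.
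\end{equation}
Splitting $\R$ into unit intervals, we may replace $|\varphi|$ by $CK\Theta$ in this integral. Since $\Theta(t)\leq e^{\beta|t-t_0|}\Theta(t_0)$, the triangle inequality gives
$$
\big(e^{-2\beta|t-t_0|}+\varepsilon^2\big)\Theta(t)\leq2\varepsilon\,e^{\beta|t-t_2|}\Theta(t_0).
$$
As $\beta<b+1$, \eqref{Eq:FarPairs} is at most $CK\varepsilon T(t_2)\Theta(t_0)\leq CK\Theta(t_0)^2$.

The two steps give $K^2\leq C(1+K)$, and therefore $K\leq C$.
\end{proof}

\section{Proof of the main theorems}\label{Sec:Main}

\begin{proof}[Proof of Theorem~\ref{Th:Dichotomy}]
If $u\in H^s(B_{1/2})$, then $u\in L^{n/a}(B_{1/2})$, and H\"older's inequality gives $N(r)=O(r^{-a})=o(r^{-\mu_+})$. So (ii) holds whenever $\liminf_{r\to0}r^{\mu_+}N(r)>0$.

Assume that this lower limit is zero. We take $r_2=1$ in Proposition~\ref{Prop:ThreeAnnuli} and let $r_1\to0$ along a suitable sequence. This gives the first bound in \eqref{Eq:UpperBound}. Since $|u|\leq CN(1)$ at some point of $[1/4,1/2]$, the second follows by summing over dyadic intervals.

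It remains to check that $u\in H^s(B_{1/2})$. Fix $\mu$ with $\max\{\mu_-,0\}<\mu<a$, so that $|u(r)|+N(r)=O(r^{-\mu})$. In the Gagliardo integral over $B_{1/2}\times B_{1/2}$, the pairs of points whose moduli differ by a factor at least $2$ contribute at most $C\int_{B_{1/2}}u^2|x|^{-2s}\d x<\infty$. Every other pair lies in an annulus $A_r=B_r\setminus B_{r/4}$ with $r=2^{-j}$, $j\geq1$. By Lemma~\ref{Lemma:Local} and the bound $k_0(t)\leq C|t|^{-1-2s}$,
$$
\int_{A_r}\int_{A_r}\frac{|u(x)-u(z)|^2}{|x-z|^{n+2s}}\d x\d z\leq Cr^{2a}N(r)^2=O(r^{2a-2\mu}),
$$
and this is summable in $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Derivatives}]
By Stirling's formula, $L_1$ is an elliptic pseudodifferential operator of order $2s$. Hence, for bounded intervals $J''\Subset J'$ and $\sigma\in\R$, we have the interior estimate
\begin{equation}\label{Eq:Elliptic}
\norm{\varphi}_{C_*^{\sigma+2s}(J'')}\leq C\big(\norm{L_1\varphi}_{C_*^\sigma(J')}+\norm{\varphi}_{L^1(\R)}\big).
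\end{equation}
The same holds with $L^q(J'')$ and $L^p(J')$ in place of the two Zygmund spaces, if $0\leq1/p-1/q<2s$ (see \cite[Chapter~13]{Taylor}). The constants depend on the exponents and on the intervals, but are invariant under translations.

We may assume $N(1)=1$. By \eqref{Eq:UpperBound} and Lemma~\ref{Lemma:Local},
\begin{equation}\label{Eq:DecayPhi}
\int_{t-1}^t|\phi|\leq Ce^{\beta t}\qquad\text{for }t\leq-\tfrac1{10}.
\end{equation}
Fix $t_0\leq-\log2$, and let $J=\{|t-t_0|<\frac2{10}\}$. Take a cut-off $\chi$ equal to $1$ for $|t-t_0|\leq\frac3{10}$ and to $0$ for $|t-t_0|\geq\frac4{10}$. Take also $\chi_0$ equal to $1$ for $t\leq-\frac2{10}$ and to $0$ for $t\geq-\frac1{10}$. In the definition of $F_\chi$ we write $1-\chi=(\chi_0-\chi)+(1-\chi_0)$ and integrate the first part by parts. There is no term at $-\infty$, because $r^nu(r)\to0$. By \eqref{Eq:Tail}, \eqref{Eq:DecayPhi}, and $\beta<b+1$,
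$$
|F_\chi|\leq k*\big|(\chi_0-\chi)\phi\big|+Ce^{(b+1)t_0}\leq Ce^{\beta t_0}\quad\text{in }J.
$$
Thus $\varphi=e^{-\beta t_0}\chi\phi$ satisfies
$$
\norm{\varphi}_{L^1(\R)}\leq C\qquad\text{and}\qquad|L_1\varphi-V\varphi|\leq C\quad\text{in }J.
$$

By hypothesis, $V\varphi\leq0$. Testing with a nonnegative bump function, we get $\norm{V\varphi}_{L^1(J')}\leq C$ for $J'=\{|t-t_0|<\frac1{10}\}$. In one dimension $L^1(J')\subset C_*^{-1}(J')$, and so \eqref{Eq:Elliptic} bounds $\varphi$ in $C_*^{2s-1}$ on a fixed neighborhood of $t_0$. There we have
$$
U'=e^{(1-a)t+\beta t_0}\varphi\qquad\text{and}\qquad\big(f(U)\big)'=e^{(1-b)t+\beta t_0}V\varphi.
$$
Covering $[\log(r/2),\log r]$ by a bounded number of such neighborhoods, we obtain \eqref{Eq:Zygmund} and \eqref{Eq:OscSource}.

If $f$ is convex, then $f'(u(r))$ is nonincreasing in $r$. Hence $V\geq e^{-2s}V(t)$ in $(t-1,t)$, and \eqref{Eq:StabilityLine} with a bump function in this interval gives $0\leq V(t)\leq C$. Therefore $|L_1\varphi|\leq C(1+|\varphi|)$ in $J$. Finitely many applications of the $L^p$--$L^q$ estimate give $|\varphi|+|L_1\varphi|\leq C$ in $J'$. Now \eqref{Eq:Elliptic} with $\sigma=0$ bounds $\varphi$ in $C_*^{2s}$ near $t_0$, and we conclude as before.
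\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Dirichlet}]
Extend $f$ affinely to $t<0$. Being monotone, $u$ is locally bounded in $B_1\setminus\{0\}$, and hence continuous there. So Theorem~\ref{Th:Dichotomy} applies, with $N(1)\leq\norm{u}_{L^1(B_1)}$. Write $g(r)=f(u(r))$. We claim that
\begin{equation}\label{Eq:Harnack}
r^{2s}g(r)\leq CN(r)\leq Cu(r)\qquad\text{for }0<r\leq1/4.
\end{equation}
For the first inequality, test the equation with a bump function in $B_r\setminus B_{r/2}$. For the second, note that $u$ is nonnegative and $s$-superharmonic. The mean value inequality in $B_r(x)$, with $|x|=2r$, gives $u(2r)\geq cr^{-n}\int_{B_r}u$. Since $u\leq u(r)$ outside $B_r$, \eqref{Eq:Harnack} follows.

\textbf{Step 1.} Suppose that case (ii) of Theorem~\ref{Th:Dichotomy} holds. By \eqref{Eq:Harnack}, $u(r)\geq cr^{-\mu_+}$ for small $r$, with $c$ depending on $u$. Every large $t$ is of the form $u(r)$, and then $f(t)\leq Ctr^{-2s}\leq Ct(t/c)^{2s/\mu_+}$. This proves (ii).

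\textbf{Step 2.} Suppose that case (i) of Theorem~\ref{Th:Dichotomy} holds. The bounds for $u$ and $\nabla u$ follow from \eqref{Eq:UpperBound}, monotonicity, and Theorem~\ref{Th:Derivatives}. With \eqref{Eq:Harnack} we get $\int gG[g]\d x=\int gu\d x<\infty$, that is, $u\in H^s(\R^n)$.

Let $u$ be unbounded, so that $\mu_-\geq0$. In the rest of this step, constants may depend on $u$. Let $r\leq1/4$. We apply \eqref{Eq:UpperBound} to $u(r\,\cdot)$ and use \eqref{Eq:Harnack} and $\mu_-<a$. This gives
\begin{equation}\label{Eq:Doubling}
\rho^{2s}g(\rho)\leq Cu(\rho)\leq C(r/\rho)^au(r)\qquad\text{for }\rho\leq r/2.
\end{equation}
The Green function is at most $C|x-z|^{2s-n}$. Hence, for $0<\varepsilon\leq1/2$,
$$
u(r)\leq Cr^{2s-n}\int_0^{\varepsilon r}g\rho^{n-1}\d\rho+Cr^{2s}g(\varepsilon r)+C\int_r^1g\rho^{2s-1}\d\rho.
$$
By \eqref{Eq:Doubling}, the first term is at most $C\varepsilon^au(r)$. We fix $\varepsilon$ so small that it is absorbed on the left. Let $t=u(\varepsilon r)$, which can be any large number. Then
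$$
t\leq Cu(r)\leq Cr^{2s}f(t)+C\int_r^1g\rho^{2s-1}\d\rho.
$$
For $\rho\geq r$ we have $g(\rho)\leq f(t)$. Summing \eqref{Eq:OscSource}, we also have $g(\rho)\leq C\rho^{-\mu_--2s}$ in $(0,1)$. It follows that
$$
t\leq C_0R^{2s}f(t)+C_0\,\omega(R)
$$
for every $R\in[r,1]$, with $C_0$ independent of $r$ and $R$. The same is true for $R<r$, because then $t\leq Cu(R)\leq C\omega(R)$. Choosing $R$ with $C_0\,\omega(R)=t/2$, we obtain \eqref{Eq:GrowthBelow}.

\textbf{Step 3.} Let $f$ satisfy \eqref{Eq:Conditionsf}. The solutions $u_\lambda$ are bounded and radially decreasing \cite{BLW}, so they satisfy (i). Hence $u^*\leq C\norm{u^*}_{L^1(B_1)}\omega(|x|)$. Now $u^*$ is radially nonincreasing, and it is stable by Fatou's lemma. The last bound excludes (ii), and so $u^*$ satisfies (i).
\end{proof}

\section{Optimality. Proof of Theorem~\ref{Th:Optimality}}\label{Sec:Examples}

For the first two examples we prescribe $f'(u)=H|x|^{-2s}$, solve the linear equation for $u'$, and recover $f$ afterwards.

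\begin{proof}[Proof of (i) and (ii)]
\textbf{Step 1.} Let $\mathcal L=L_1-H$. Then $\mathcal Le^{\pm\beta t}=0$. Since $\Lambda_1(0)>H$ and $k>0$, the operator $\mathcal L$ is coercive in $H^s(\R)$ and satisfies the comparison principle there. Let $w\in H^s(\R)$ solve
$$
\mathcal Lw=0\quad\text{for }t<0,\qquad w=e^{-\beta t}\quad\text{for }t>0.
$$
The function $e^{-\beta|t|}$ is a supersolution, and so $w\leq e^{-\beta|t|}$. Next, let $\zeta$ be a cut-off equal to $1$ for $t\leq1$ and to $0$ for $t\geq2$, and let $\theta\geq0$ be a bump function in $(0,1)$. By \eqref{Eq:Kernel}, if $K$ is large, then for all $t<0$
$$
\mathcal L(e^{\beta t}\zeta+K\theta)(t)=\int k(t-y)\big(e^{\beta y}(1-\zeta(y))-K\theta(y)\big)\d y\leq0.
$$
Comparison with a small multiple of this function gives $w\geq ce^{\beta t}$ for $t<0$. Comparison also gives $e^{-\beta h}w(t-h)\leq w(t)$ for $h>0$. Thus $Z=e^{\beta t}w$ is nondecreasing, $Z=1$ for $t>0$, and $Z\asymp e^{2\beta t}$ for $t<0$.

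Consider the nonnegative measures
$$
\psi_-=w'+\beta w=e^{-\beta t}Z',\qquad\psi_+=e^{-\beta t}-w=e^{-\beta t}(1-Z),
$$
both supported in $(-\infty,0]$. They solve $\mathcal L\psi_\pm=0$ for $t<0$, so they are smooth there, and $\psi_->0$ there by the strong maximum principle. Define radial functions $v_\pm$, vanishing outside $B_1$, by
$$
v_\pm(e^t)=\int_{(t,0]}e^{(1-a)y}\,\psi_\pm(\mathrm{d}y).
$$
For a large fixed $L$ we have $Z(t)-Z(t-L)\asymp e^{2\beta t}$ when $t<0$. Hence, for small $r$,
\begin{equation}\label{Eq:Rates}
v_-(e^{-L}r)-v_-(r)\asymp r^{-\mu_-},\qquad v_-(r)\asymp\omega(r),\qquad v_+(r)\asymp r^{-\mu_+}.
\end{equation}

\textbf{Step 2.} Let $u$ be either $u_-=v_-$ or $u_+=v_++Kv_-$, with $K>0$, and let $g=\fl u$. By \eqref{Eq:Differentiated}, $g'=Hr^{-2s}u'$ in $(0,1)$. So $g$ has a finite limit at $r=1$, and $g=O(r^{-2s}(1+u))$ is integrable. The function $u-G[g]$ is $s$-harmonic in $B_1\setminus\{0\}$. It is $O(|x|^{-\mu_+})=o(|x|^{2s-n})$ at the origin, so the singularity is removable. Being bounded and zero outside $B_1$, it vanishes identically.

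Thus $u=G[g]$, and $u$ decreases strictly to $0$ as $r\uparrow1$. The relation $f(u(r))=g(r)$ defines $f\in C^1([0,\sup u))$, with
\begin{equation}\label{Eq:HardyPotential}
f'(u(r))=Hr^{-2s}.
\end{equation}
Therefore $f$ is increasing and strictly convex, and $u$ is stable by Hardy's inequality. The assertions on the growth of $u_\pm$ and $f_\pm$ follow from \eqref{Eq:Rates} and \eqref{Eq:HardyPotential}.

For $u=u_-$ we have $\int|g|u\d x<\infty$, and so $u\in H^s(\R^n)$. Stability and strict convexity give
$$
\int f'(u)u^2\d x\leq[u]_{H^s}^2=\int f(u)u\d x<\int\big(f(0)+f'(u)u\big)u\d x.
$$
Hence $f_-(0)>0$. Since $f(0)=g(1)$ depends linearly on $u$, also $f_+(0)>0$ if $K$ is large.

\textbf{Step 3.} Let $\mu_-\geq0$, $u=u_-$, and $f=f_-$. We show that $u$ is extremal, following \cite{BCMR,BV}. For $\lambda<1$, define $\Psi$ by $\int_0^{\Psi(t)}1/f=\lambda\int_0^t1/f$. This function is concave, and it is bounded because $\int_0^\infty1/f<\infty$. Since $\fl\Psi(u)\geq\Psi'(u)f(u)=\lambda f(\Psi(u))$, there is a bounded supersolution for every $\lambda<1$. Thus $\lambda^*\geq1$.

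The limit $u_1=\lim_{\lambda\uparrow1}u_\lambda\leq u$ is a solution in $H^s(\R^n)$. If $u_1\neq u$, then
$$
[u-u_1]_{H^s}^2=\int\big(f(u)-f(u_1)\big)(u-u_1)\d x<\int f'(u)(u-u_1)^2\d x,
$$
which contradicts stability. So $u_1=u$ is unbounded, and therefore $\lambda^*=1$ and $u^*=u$.
\end{proof}

The remaining examples are perturbations of $G[1]=c(1-|x|^2)_+^s$.

\begin{proof}[Proof of (iii)]
For $j\geq100$, let $q_j$ be smooth and radially nonincreasing, with $q_j=1$ in $B_{1/3-1/j}$ and $q_j=0$ outside $B_{1/3}$. Let $\mathcal R(x)=c|x|^{2s-n}$ be the fundamental solution of $\fl$, and set
$$
u_j=G[1+\varepsilon q_j],\qquad h_j=\mathcal R*|\nabla q_j|.
$$
For $1/4\leq|x|\leq1/2$,
$$
h_j(x)+\partial_r(\mathcal R*q_j)(x)=\int\mathcal R(x-z)\Big(1-\frac{x\cdot z}{|x||z|}\Big)|\nabla q_j(z)|\d z\leq C.
$$
Indeed, the factor in parentheses is at most $C|x-z|^2$, and $\int|q_j'|\d r=1$. The function $\mathcal R*q_j-G[q_j]$ is uniformly bounded and $s$-harmonic in $B_1$. Hence $-\partial_rG[q_j]\geq h_j-C$ in this annulus. In the rest of $B_1$, interior and boundary regularity \cite{RSreg} give $|\nabla G[q_j]|\leq C|\nabla G[1]|$. So, for a small $\varepsilon$ independent of $j$,
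$$
u_j'<0\quad\text{in }(0,1),\qquad-u_j'\geq\varepsilon h_j\quad\text{in }[1/4,1/2].
$$
The relation $f_j(u_j)=1+\varepsilon q_j$ now defines a smooth, positive, nondecreasing function $f_j$, and
$$
f_j'(u_j)=\frac{\varepsilon|\nabla q_j|}{|u_j'|}\leq\frac{\fl h_j}{h_j}.
$$
The linearized operator has the positive supersolution $h_j$, and so $u_j$ is stable.

A uniform $C_*^\sigma$ bound with $\sigma>2s$ would make the functions $q_j$ equicontinuous near $|x|=1/3$, which they are not. If $s\leq1/2$ and $|x|=1/3$, then $\mathcal R(x-\cdot)$ is not integrable on $\partial B_{1/3}$. By Fatou's lemma, $|u_j'(1/3)|\geq\varepsilon h_j(1/3)\to\infty$.
\end{proof}

\begin{proof}[Proof of (iv)]
Let $t_*=G[1](1/3)$ and $f(t)=1+\varepsilon(t-t_*)_+$, and let $f_j\to f$ be mollifications of $f$. For $\varepsilon$ small, the contraction principle gives bounded solutions $u_j$ and $u$, with $u_j\to u$ uniformly. The $u_j$ are radially decreasing \cite{BLW}, and they are stable because $f_j'\leq\varepsilon$. By interior regularity, $u-G[1]=O(\varepsilon)$ in $C^1(B_{1/2})$. Thus $u$ crosses the level $t_*$ with nonzero slope near $r=1/3$, and $\fl u=f(u)$ is not $C^1$ there. Consequently $u\notin C_*^\sigma(B_{1/2}\setminus\overline{B_{1/4}})$ for $\sigma>1+2s$, and the sequence $u_j$ is unbounded in that space.
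\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{Ao} W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. d. M. Gonz\'alez, and J. Wei, \emph{On higher-dimensional singularities for the fractional Yamabe problem: a nonlocal Mazzeo--Pacard program}, Duke Math. J. \textbf{168} (2019).

\bibitem{BLW} M. Birkner, J. A. L\'opez-Mimbela, and A. Wakolbinger, \emph{Comparison results and steady states for the Fujita equation with fractional Laplacian}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005).

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, and A. Ramiandrisoa, \emph{Blow up for $u_t-\Delta u=g(u)$ revisited}, Adv. Differential Equations \textbf{1} (1996).

\bibitem{BV} H. Brezis and J. L. V\'azquez, \emph{Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997).

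\bibitem{CC} X. Cabr\'e and A. Capella, \emph{Regularity of radial minimizers and extremal solutions of semilinear elliptic equations}, J. Funct. Anal. \textbf{238} (2006).

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, and J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. \textbf{224} (2020).

\bibitem{CDDS} A. Capella, J. D\'avila, L. Dupaigne, and Y. Sire, \emph{Regularity of radial extremal solutions for some non-local semilinear equations}, Comm. Partial Differential Equations \textbf{36} (2011).

\bibitem{CSV} E. Cinti, J. Serra, and E. Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom. \textbf{112} (2019).

\bibitem{FLS} R. L. Frank, E. H. Lieb, and R. Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{21} (2008).

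\bibitem{Giusti} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{KPV} A. E. Kyprianou, J. C. Pardo, and M. Vidmar, \emph{Double hypergeometric L\'evy processes and self-similarity}, arXiv:1904.06143.

\bibitem{PZ} Y. Peng and W. Zou, \emph{Sharp dimension bounds for singular sets of stable solutions to fractional semilinear equations}, arXiv:2612.14295.

\bibitem{RO} X. Ros-Oton, \emph{Regularity for the fractional Gelfand problem up to dimension 7}, J. Math. Anal. Appl. \textbf{419} (2014).

\bibitem{RSreg} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. \textbf{101} (2014).

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The extremal solution for the fractional Laplacian}, Calc. Var. Partial Differential Equations \textbf{50} (2014).

\bibitem{SP} T. Sanz-Perela, \emph{Regularity of radial stable solutions to semilinear elliptic equations for the fractional Laplacian}, Commun. Pure Appl. Anal. \textbf{17} (2018); arXiv:1712.08598.

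\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III. Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{Vigon} V. Vigon, \emph{Simplifiez vos L\'evy en titillant la factorisation de Wiener--Hopf}, Ph.D. thesis, INSA de Rouen, 2002.

\bibitem{V1} S. Villegas, \emph{Sharp estimates for semi-stable radial solutions of semilinear elliptic equations}, J. Funct. Anal. \textbf{262} (2012).

\bibitem{V2} S. Villegas, \emph{Non-energy semi-stable radial solutions}, arXiv:1405.1241.

\bibitem{Xiao} Y. Xiao, \emph{Universal H\"older estimates for stable solutions to semilinear equations of fractional order}, arXiv:2610.24727.

\end{thebibliography}

\end{document}
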